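\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\mS{\mathcal{S}}
\def\mL{\mathcal{L}}
\def\bs{\mathbf{s}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cor}{Cor}

\title{Binary sequences with low correlation via a descent on degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families of binary sequences with small correlation are known only for rather special lengths. For $q=2^n$, Jin, Ma and Xing obtained $q-1$ sequences of length $q+1$ whose correlation does not exceed the largest odd integer below $2\sqrt q$. Their proof goes through cyclotomic function fields and rests on the Serre bound for Artin--Schreier curves. In this paper, we prove the same theorem from Gauss's lemma and the basic properties of finite fields. No estimate for character sums or for points on curves is quoted. The factor $2\sqrt q$ comes from a short descent, which passes from one root of a quadratic equation over $\F_{q^2}(x)$ to the other. We also check that the sequences used here are those of Jin, Ma and Xing up to signs and cyclic shifts.
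\end{abstract}

\section{Introduction}
When several users share a channel, each of them needs a sequence that is easy to tell apart from its own shifts and from all shifts of the other sequences. This leads to the search for large families of binary sequences with low correlation.

The classical families of Gold \cite{Gold} and Kasami \cite{Kas} are indexed by the multiplicative group of $\F_q$, where $q=2^n$, and have length $q-1$. In 2021, Jin, Ma and Xing \cite{JMX} constructed a family of length $q+1$, size $q-1$ and correlation at most $2\sqrt q$. They order the rational places of a subfield of a cyclotomic function field cyclically, select functions from a Riemann--Roch space, and apply the Serre bound to Artin--Schreier curves of genus one. Related constructions from function fields were given later in \cite{JMXodd,JMXZ,LZF}.

A shorter route to this result is available from coding theory. The words of the irreducible binary cyclic code of length $q+1$, the dual of the Zetterberg code, are traces along the subgroup of order $q+1$ in $\F_{q^2}^*$. Their weights are governed by Kloosterman sums, and were determined by Lachaud and Wolfmann \cite{LW} with the help of elliptic curves; see also Schoof and van der Vlugt \cite{SV}. The correlation bound follows from their results in a few lines. However, this route still leaves the whole estimate to a quoted theorem, namely Hasse's theorem or Weil's bound for Kloosterman sums.

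Hasse's theorem itself has an elementary proof due to Manin \cite{Man}, which Chahal, Soomro and Top \cite{CST} carried over to characteristic two; see also \cite{Zim}. Manin uses the group law of a twisted elliptic curve over $\F_q(x)$ to produce a sequence of points. He proves the exact identity $d_{m-1}+d_{m+1}=2d_m+2$ for their degrees, expresses the initial values through the number of rational points, and examines the discriminant of the quadratic polynomial $d_m$.

\subsection{Our main result and techniques}
We give a short self-contained proof of the main theorem of \cite{JMX}, for every $n\ge1$ and with the same bound (Theorem \ref{thm:main}). Let $h(f)$ denote the degree, or height, of a rational function $f$. The proof has two steps, both concerning the equation
\[
(fg+xf+xg+b)^2=xfg,\qquad b\ne0 .
\]
Firstly, every solution in rational functions of $x$ satisfies $\sqrt{h(f)}\le\sqrt{h(g)}+1$. Indeed, replacing $f$ by the other root of this quadratic equation turns a counterexample into a smaller one. Secondly, the trace polynomial gives an explicit solution with $f=x^q$, in which every agreement (or every disagreement) between two sequences lowers the bound on $h(g)$ by two. Since $h(g)\ge(\sqrt q-1)^2$, there cannot be too many of either.

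The sequences and the bound are not new, and several ideas are borrowed. The trace description is the one used in \cite{LW}. Comparing degrees of rational functions, starting from $x^q$, is the idea of Manin, whose proof is the closest ancestor of ours. The equation is Semaev's third summation polynomial \cite{Sem} in characteristic two, and exchanging the roots is the device known from Markov's equation as Vieta jumping. The contribution of this paper is to show how little of that theory is required. The symmetry of the equation replaces the group law. One inequality, immediate from Gauss's lemma, replaces Manin's exact identity, so we never have to determine the common factors of a numerator and a denominator. Finally, the explicit solution counts agreements directly, so neither a curve nor a Kloosterman sum has to be introduced.

\subsection{Organization of this paper}
Section \ref{sec:2} fixes the notation for sequences, traces and heights. Section \ref{sec:3} contains the entire proof. Section \ref{sec:4}, on which the proof does not depend, identifies the sequences with those of \cite{JMX} and explains how to generate them.

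\section{Preliminaries}\label{sec:2}
Throughout, $n$ is a positive integer and $q=2^n$.

\subsection{Correlation of binary sequences}
For $\bu,\bv\in\{1,-1\}^N$, with indices read modulo $N$, put
\[
C_t(\bu,\bv)=\Bigl|\sum_{j=0}^{N-1}u_jv_{j+t}\Bigr|,\qquad 0\le t\le N-1 .
\]
The correlation $\Cor(\mS)$ of a family $\mS$ is the largest value of $C_t(\bu,\bv)$ over all $\bu,\bv\in\mS$ and all $t$, leaving out the case where $\bu=\bv$ and $t=0$. Thus it accounts for both autocorrelation and cross-correlation.

\subsection{The trace and the unit circle}
We write $\Tr(z)=\sum_{i=0}^{2n-1}z^{2^i}$ for the trace from $\F_{q^2}$ to $\F_2$. The unit circle
\[
U=\{u\in\F_{q^2}: u^{q+1}=1\}
\]
is a cyclic group of order $q+1$. An element $u\in U\cap\F_q$ satisfies $u^2=u^{q+1}=1$, so $U\cap\F_q=\{1\}$.

\subsection{Heights of rational functions}
Let $k=\F_{q^2}$. For $f=A/B\in k(x)$ with coprime $A,B\in k[x]$, the height of $f$ is
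\[
h(f)=\max\{\deg A,\deg B\}.
\]
It is a nonnegative integer, and it is zero exactly when $f$ is constant. If $A$ and $B$ are not assumed coprime, we still have $h(f)\le\max\{\deg A,\deg B\}$.

Suppose that $f=A/B$, in lowest terms, is a root of a nonzero polynomial $G(X)$ with coefficients in $k[x]$. By Gauss's lemma, $G=(BX+A)H$ with $H\in k[x][X]$. Comparing degrees in $x$ gives
\begin{equation}\label{eq:gauss}
\deg_xH=\deg_xG-h(f).
\end{equation}

\section{Sequences of length $q+1$ with low correlation}\label{sec:3}
For $b\in k^*$, consider the following polynomial, which is symmetric in $X$ and $Y$:
\[
\Phi(X,Y)=(XY+xX+xY+b)^2+xXY .
\]

\begin{lemma}\label{lem:descent}
If $f,g\in k(x)$ satisfy $\Phi(f,g)=0$, then $\sqrt{h(f)}\le\sqrt{h(g)}+1$.
\end{lemma}
\begin{proof}
Suppose not, and choose a counterexample $(f,g)$ with $h(g)$ minimal. Put $r=\sqrt{h(g)}$, so that $h(f)>(r+1)^2$. Write $g=A/B$ in lowest terms. Then $f$ is a root of
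\[
G(X)=B^2\Phi(X,g)=(A+xB)^2X^2+xAB\,X+(xA+bB)^2 .
\]
The first two coefficients cannot both vanish, so $G\neq0$. Clearly $\deg_xG\le2r^2+2$. By \eqref{eq:gauss}, removing the factor that belongs to $f$ leaves a polynomial $H=B_1X+A_1$, with $A_1,B_1\in k[x]$, such that
\[
0\le\deg_xH<2r^2+2-(r+1)^2=(r-1)^2 .
\]
In particular $r\ne1$, and so $g\ne x$. Hence $G$ has degree two in $X$, and $B_1\ne0$. Its other root $f_1=A_1/B_1$ satisfies
\[
\Phi(g,f_1)=\Phi(f_1,g)=0,\qquad h(f_1)<(r-1)^2 .
\]

If $r=0$, then $g$ and $f_1$ are both constant. The coefficients of
\[
\Phi(g,f_1)=(g+f_1)^2x^2+gf_1x+(gf_1+b)^2
\]
must then vanish, which gives $gf_1=0$ and $b=0$, a contradiction. As $r^2$ is an integer, we are left with $r>1$. But then $\sqrt{h(g)}=r>\sqrt{h(f_1)}+1$. Thus $(g,f_1)$ is a counterexample with $h(f_1)<h(g)$, contrary to our choice.
\end{proof}

We now apply the lemma to one explicit solution.

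\begin{prop}\label{prop:sum}
For every $c\in\F_{q^2}^*$, we have
\[
\Bigl|\sum_{u\in U}(-1)^{\Tr(cu)}\Bigr|\le2\sqrt q .
\]
\end{prop}
\begin{proof}
For $e\in\F_2$, let $N_e$ be the number of $z\in cU$ with $\Tr(z)=e$. The sum equals $N_0-N_1$, and $N_0+N_1=q+1$. So it suffices to prove that $2N_e\le q+1+2\sqrt q$ for each $e$. Take $b=c^{q+1}\in\F_q^*$ and put
\[
R=x^{q+1}+b,\qquad T=e+\sum_{i=0}^{n-1}\Bigl(x+\frac bx\Bigr)^{2^i},\qquad g=\frac{R^2}{x^{q+1}T^2}.
\]
The sum $T^2+T$ telescopes, and since $b^q=b$ we get
\[
T^2+T=\Bigl(x+\frac bx\Bigr)^q+\Bigl(x+\frac bx\Bigr)=\frac{(x^q+x)R}{x^{q+1}} .
\]
Hence $(x^q+x)g+R=R(T^2+T)/T^2+R=R/T$, and therefore
\[
\Phi(x^q,g)=\bigl((x^q+x)g+R\bigr)^2+x^{q+1}g=(R/T)^2+(R/T)^2=0 .
\]
Lemma \ref{lem:descent} now gives $h(g)\ge(\sqrt q-1)^2$.

On the other hand, $P=x^{q/2}T$ is a polynomial of degree $q$, and $g=R^2/(xP^2)$. For $z\in cU$ we have $R(z)=0$, that is, $b/z=z^q$, and hence $T(z)=e+\Tr(z)$. So $R$ and $P$ have at least $N_e$ distinct common roots. Each of them cancels twice from the fraction $R^2/(xP^2)$, whose numerator and denominator have degrees $2q+2$ and $2q+1$. It follows that
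\[
(\sqrt q-1)^2\le h(g)\le 2q+2-2N_e ,
\]
which is the required inequality.
\end{proof}

Fix a generator $\omega$ of $U$. For $a\in\F_q^*$, define
\[
\bs_a=(s_{a,0},s_{a,1},\dots,s_{a,q}),\qquad s_{a,j}=(-1)^{\Tr(a\omega^j)} .
\]

\begin{theorem}\label{thm:main}
Let $q=2^n$ with $n\ge1$. The family $\mS=\{\bs_a:a\in\F_q^*\}$ consists of $q-1$ distinct binary sequences of length $q+1$, and
\[
\Cor(\mS)\le\lfloor2\sqrt q\rfloor-\delta_q ,
\]
where $\delta_q=0$ if $\lfloor2\sqrt q\rfloor$ is odd and $\delta_q=1$ if it is even.
\end{theorem}
\begin{proof}
Let $a,a'\in\F_q^*$ and $0\le t\le q$, with $a\ne a'$ or $t\ne0$. Since $U\cap\F_q=\{1\}$, the element $c=a+a'\omega^t$ is nonzero. By Proposition \ref{prop:sum},
\[
C_t(\bs_a,\bs_{a'})=\Bigl|\sum_{j=0}^{q}(-1)^{\Tr(c\omega^j)}\Bigr|\le2\sqrt q .
\]
A sum of $q+1$ terms $\pm1$ is an odd integer, so the right side may be replaced by $\lfloor2\sqrt q\rfloor-\delta_q$. Finally, for $a\neq a'$ we have $C_0(\bs_a,\bs_{a'})\le2\sqrt q<q+1$, whence $\bs_a\ne\bs_{a'}$.
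\end{proof}

\begin{remark}
The following explains where the formulas come from, and is not part of the proof. The polynomial $\Phi$ relates the abscissas of three points with sum zero on the elliptic curve $y^2+xy=x^3+b^2$. If $\pi$ is the Frobenius map, then $x^q$ is the abscissa of $\pi$, and the two functions $g$, for $e=0$ and $e=1$, are the abscissas of $\pi\pm1$. In this language, Lemma \ref{lem:descent} is a triangle inequality for the square root of the degree.
\end{remark}

\section{An explicit description of the sequences}\label{sec:4}
In this section, $\tr$ denotes the trace from $\F_q$ to $\F_2$, so that $\Tr(z)=\tr(z+z^q)$.

\subsection{Comparison with the cyclotomic construction}
The construction in \cite{JMX} produces a rational function field $E=\F_q(u)$, a place $Q$ of degree two, and an $\F_q$-automorphism $\sigma$ of order $q+1$ that fixes $Q$. The rational places are listed as $P_j=\sigma^j(P_0)$. One then chooses nonconstant functions $z_1,\dots,z_{q-1}$ in the three-dimensional Riemann--Roch space $\mL(Q)$ such that $z_i+\sigma^m(z_l)\notin\F_q$ for all $i\ne l$ and all $m$. The $i$-th sequence is $\bigl((-1)^{\tr(z_i(P_j))}\bigr)_{0\le j\le q}$.

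Negating or cyclically shifting members of a family does not change its correlation. Hence the next result shows that Theorem \ref{thm:main} also covers these particular sequences.

\begin{prop}
For a suitable generator $\omega$ of $U$, the above sequences are the sequences $\bs_a$, $a\in\F_q^*$, up to a sign and a cyclic shift of each.
\end{prop}
\begin{proof}
Let $\theta,\theta^q\in\F_{q^2}$ be the roots of the polynomial defining $Q$. The values of $(u+\theta^q)/(u+\theta)$ at rational places of $E$ lie in $U$. Multiply this function by an element of $U$ to obtain a function $w$ with $w(P_0)=1$. Extend $\sigma$ to $\F_{q^2}(u)=\F_{q^2}(w)$, fixing the constants. It permutes the zero and the pole of $w$, and it fixes both because its order is odd. Hence $\sigma^{-1}(w)=\omega w$ for some $\omega$ of order $q+1$, and
\[
w(P_j)=(\sigma^{-j}w)(P_0)=\omega^j .
\]

Raising the coefficients of $w$ to the $q$-th power gives $w^{-1}$. So the $q^3$ functions $\gamma+cw+c^qw^{-1}$, with $\gamma\in\F_q$ and $c\in\F_{q^2}$, lie in $E$. They belong to $\mL(Q)$, and therefore exhaust it. Write $z_i=\gamma_i+c_iw+c_i^qw^{-1}$. Since $c_i\neq0$ and $\F_{q^2}^*=\F_q^*\times U$, we have $c_i=a_i\omega^{t_i}$ with $a_i\in\F_q^*$. Then
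\[
(-1)^{\tr(z_i(P_j))}=(-1)^{\tr(\gamma_i)}\,s_{a_i,\,j+t_i}.
\]
If $a_i=a_l$, then $z_i+\sigma^{t_l-t_i}(z_l)\in\F_q$, which forces $i=l$. Thus $a_1,\dots,a_{q-1}$ run through $\F_q^*$.
\end{proof}

\subsection{Algorithm and an example}
The elements $v_j=\omega^j+\omega^{-j}$ lie in $\F_q$, and $\Tr(a\omega^j)=\tr(av_j)$ for $a\in\F_q$. The family can therefore be generated as follows.
\begin{itemize}
\item \textbf{Step 1:} Choose $\omega\in\F_{q^2}$ of order $q+1$ and put $\beta=\omega+\omega^{-1}$.
\item \textbf{Step 2:} Starting from $v_0=0$ and $v_1=\beta$, compute $v_{j+1}=\beta v_j+v_{j-1}$ for $1\le j\le q-1$.
\item \textbf{Step 3:} For each $a\in\F_q^*$, return $\bigl((-1)^{\tr(av_j)}\bigr)_{0\le j\le q}$.
\end{itemize}
For $q=4$ we have $\beta^2+\beta+1=0$ and $(v_0,\dots,v_4)=(0,\beta,\beta^2,\beta^2,\beta)$. This gives
\[
\bs_1=(+,-,-,-,-),\qquad \bs_\beta=(+,-,+,+,-),\qquad \bs_{\beta^2}=(+,+,-,-,+).
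\]
Here $C_1(\bs_\beta,\bs_\beta)=3$, which attains the bound of Theorem \ref{thm:main}.

\end{document}
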